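# The extremal types theorem for stationary sequences without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limit laws of maxima of stationary sequences under the classical normalizations, with no assumption on dependence. Apart from a possible atom at a finite endpoint, they are the mixtures of an explicit two-parameter family. We also parametrize bijectively the joint limit laws of the maximum and its location. We then show that every stationary self-similar random sup-measure is the scaling limit of an observable of every aperiodic dynamical system, and we determine exactly when a regularly varying marginal can be prescribed as well.

## 1. Background and results

Let $(X_i)_{i\in\mathbb Z}$ be stationary, and put
$$M_n=\max_{1\le i\le n}X_i,\qquad S_n=n^{-1}\min\{1\le i\le n:X_i=M_n\}.$$
Which laws can be limits of $(M_n-d_n)/c_n$?

### 1.1 Previous results

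For independent variables, the answer is the Fisher–Tippett–Gnedenko theorem. Loynes [Lo] and Leadbetter [Le] showed that mixing conditions leave the answer unchanged. Other laws occur without mixing, for instance for exchangeable sequences [Be] and strongly dependent Gaussian sequences [MY].

O'Brien, Torfs and Vervaat [OTV] proved that the functional limits are exactly the stationary self-similar random sup-measures. This identifies the symmetries of the limits, but does not list the distributions compatible with them. Later work has computed the limits of particular long-range dependent models. These include the stable-regenerative measures [LS], the Karlin measures of Durieu and Wang [DW1], which are our starting point, and the families in [SW, DW2, CS, BW].

I know of two general distributional constraints.

* Limit laws of maxima correspond to limit laws of hitting times [FFT], and the latter have nonincreasing densities. Kupsa and Lacroix [KL] proved that, for freely chosen targets, this is the only constraint besides a normalization bound. Corollary 5 shows that it is not sufficient for maxima.
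* Shen [Sh] obtained a necessary mixture representation for the location of the supremum of a self-similar process with stationary increments.

To my knowledge, no explicit necessary and sufficient description of the limit laws was known, and Theorems 1–3 are new. References are cited from memory.

### 1.2 The types theorem

Put $g_\gamma(z)=(z^\gamma-1)/\gamma$ and $g_0(z)=\log z$, extended continuously to $[0,\infty]$. Call constants $c_n>0$, $d_n\in\mathbb R$ *regular of index $\gamma$* if some continuous strictly increasing $\Phi:[0,\infty)\to\mathbb R$ satisfies
$$\frac{\Phi(nz)-d_n}{c_n}\to g_\gamma(z),\qquad 0<z<\infty. \tag{1}$$
These are the constants of the classical theory, where the limit is $g_\gamma(1/T)$ with $T$ standard exponential.

This setting is essentially forced. Suppose that $(M_{\lfloor nt\rfloor}-d_n)/c_n$ has a nondegenerate limit for every $t>0$. By Lamperti's convergence-of-types argument (compare [OTV]), either (1) holds after a fixed affine change, or the limit law does not depend on $t$. In the second case every law occurs, as constant sequences show. This remark is not used in the proofs.

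For $a,b,t>0$, define
$$w_{a,b}(t)=\min(t,a,b,a+b-t)_+,$$
$$h(a,b)=\int_0^a\!\!\int_0^b\frac{dy\,dx}{x+y}=(a+b)\log(a+b)-a\log a-b\log b.$$
For a measure $\Lambda$ on $(0,\infty)^2$, write $|\Lambda|$ for its total mass and $\bar\Lambda(x,y)=\Lambda\{(a,b):a>x,\ b>y\}$. On $\mathcal E=(0,\infty)\times[0,1]$, define
$$\rho_\Lambda(dt,ds)=\bar\Lambda\big(st,(1-s)t\big)\,dt\,ds. \tag{2}$$
The substitution $(x,y)=(st,(1-s)t)$ shows that $\rho_\Lambda$ has mass $\int h\,d\Lambda$. Integrating out $s$ shows that its first marginal has density
$$f_\Lambda(t)=\frac1t\int w_{a,b}(t)\,\Lambda(da,db). \tag{3}$$
This function is nonincreasing, and $f_\Lambda(0+)=|\Lambda|$.

A *system* is an invertible aperiodic measure-preserving map $\sigma$ of a standard probability space. A sequence *lives on* the system if $X_i=X_0\circ\sigma^i$ for a real measurable function $X_0$.

**Theorem 1.** *Let $(c_n,d_n)$ be regular of index $\gamma$, and let $W$ be a real random variable. The following are equivalent.*

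*(a) $(M_n-d_n)/c_n\Rightarrow W$ for some stationary sequence.*

*(b) Such a sequence lives on every system.*

*(c) $W\overset d=g_\gamma(1/T)$, where $T$ takes values in $[0,\infty]$ and its law on $(0,\infty)$ has density $f_\Lambda$ for some $\Lambda$.*

*Moreover, if*
$$\big((M_n-d_n)/c_n,\ S_n\big)\Rightarrow\big(g_\gamma(1/T),\ S\big),$$
*then the law of $(T,S)$ on $\mathcal E$ is $\rho_\Lambda$ for a unique $\Lambda$. Every $\Lambda$ with $\int h\,d\Lambda=1$ occurs in this way, on every system.*

Since $W$ is finite, $T$ can have an atom at $\infty$ only if $\gamma>0$, and an atom at $0$ only if $\gamma<0$.

Independence corresponds to $\bar\Lambda(x,y)=e^{-x-y}$. The maximum of the Karlin measure of [DW1], with its first location, corresponds to
$$\bar\Lambda(x,y)=\beta^2x^{\beta-1}e^{-(x+y)^\beta}.$$

### 1.3 Functional limits and prescribed marginals

Let $H>0$. Call a $[0,\infty]$-valued random sup-measure $\mathcal M$ on $\mathbb R$ *$H$-sss* if $\mathcal M(\cdot+y)\overset d=\mathcal M$ and $\mathcal M(c\,\cdot)\overset d=c^H\mathcal M$ for all $y\in\mathbb R$ and $c>0$.

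**Theorem 2.** *Let $\mathcal M$ be $H$-sss. On every system there lives a nonnegative sequence such that*
$$n^{-H}\sup_{i/n\in\,\cdot}X_i\Rightarrow\mathcal M.$$

**Theorem 3.** *Let $F$ be a distribution function on $[0,\infty)$ whose tail $\bar F=1-F$ is regularly varying of negative index. Let $c_n$ be regularly varying of index $H>0$, and suppose that $n\bar F(c_n)\to\kappa\in(0,\infty]$. Let $\mathcal M$ be $H$-sss and a.s. finite on bounded sets.*

*There is a stationary sequence with marginal $F$ and $c_n^{-1}\sup_{i/n\in\,\cdot}X_i\Rightarrow\mathcal M$ if and only if*
$$\theta(\mathcal M):=\sup_{t>0}t^{-1}P\big(\mathcal M((0,t))>1\big)\le\kappa.$$
*In that case such a sequence lives on every system.*

*The possible limits of $M_n/c_n$ with marginal $F$ are exactly the variables $T^{-H}$, where $T\in(0,\infty]$ has density $f_\Lambda$ on $(0,\infty)$ and $|\Lambda|\le\kappa$.*

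The inequality $\theta\le\kappa$ extends the fact that an extremal index is at most one. The case $\kappa=\infty$ is long-range dependence in the sense of [DW1], and there the marginal imposes no restriction.

For example, the Karlin model and its limit are both non-ergodic. Yet the same limit arises, with exact Pareto marginals, from a factor of an i.i.d. sequence, and also from an irrational rotation.

### 1.4 Two consequences

**Corollary 4.** *If a stationary sequence satisfies $M_n-\log n\Rightarrow W$, then $W$ has a continuous density bounded by $1/(2\log2)$, and*
$$\operatorname{Var}W\ge1+\frac{(\log2)^2}{12}.$$
*Both constants are attained. The same holds for all regular constants of index $0$.*

**Corollary 5.** *For real $k>1$, consider the nonincreasing probability density*
$$f_k(t)=\frac{\min(k-1,\ k/t-1)_+}{k\log k},\qquad t>0.$$
*It is a possible density of $T$ in Theorem 1 if and only if $k$ is an integer.*

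**Method and credit.** Necessity comes from recording the distances from a peak to the nearest higher values on either side. Shen [Sh] used this device for locations. For sufficiency, we turn Kakutani's interval splitting [Ka] into a random sup-measure. Equal splitting is related to the lattice examples of [OV]. Theorem 2 uses towers with rare restarts. Realization theorems for sums on general systems go back to [BD]; see also [TW, AW].

## 2. Sup-measures

A sup-measure is a set function $m(B)=\sup_{x\in B}m(\{x\})$, where $x\mapsto m(\{x\})\in[0,\infty]$ is upper semicontinuous and $\sup\emptyset=0$. The sup-vague topology is the coarsest one making $m(G)$ lower semicontinuous in $m$ for open $G$, and $m(K)$ upper semicontinuous for compact $K$. We use two standard facts [OTV, V].

* The space $\mathrm{SM}$ of sup-measures is compact and metrizable.
* $\mathcal M_n\Rightarrow\mathcal M$ if and only if the finite-dimensional distributions converge on bounded open intervals $I$ satisfying $\mathcal M(I)=\mathcal M(\bar I)$ a.s.

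For $I=(u,v)$, write $I^{\pm\varepsilon}=(u\mp\varepsilon,v\pm\varepsilon)$. If $\mathcal M$ is $H$-sss, then
$$\mathcal M(I)\le\mathcal M(\bar I)\le\mathcal M(I^{+\varepsilon})\overset d=(1+2\varepsilon/|I|)^H\mathcal M(I).$$
Hence $\mathcal M(I)=\mathcal M(\bar I)$ a.s. for every such $I$.

**Lemma 6.** *Let $\mathcal M_n\Rightarrow\mathcal M$, where $\mathcal M$ is $H$-sss, and let $(0,1)\subset D\subset[0,1]$. Then $\mathcal M_n(D)\Rightarrow\mathcal M([0,1])$. If $\mathcal M$ has a.s. a unique maximizer $S$ on $[0,1]$, then maximizers of $\mathcal M_n$ on $D$ converge in law to $S$, jointly with the maxima.*

*Proof.* Suppose that $m_n\to m$ and $m((0,1))=m([0,1])$. Semicontinuity gives $m_n(D)\to m([0,1])$. If $s$ is the unique maximizer and $K=[0,1]\setminus(s-\varepsilon,s+\varepsilon)$, then
$$\limsup m_n(K)\le m(K)<m([0,1]).$$
So the maximizers of $m_n$ on $D$ are eventually within $\varepsilon$ of $s$. Now apply Skorokhod's representation theorem. ∎

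## 3. Necessity

**Proposition 7.** *Let $(X_i)$ be stationary with values in $[0,\infty]$. If $n/M_n\Rightarrow T$ in $[0,\infty]$, then the law of $T$ on $(0,\infty)$ has density $f_\Lambda$ for some $\Lambda$. If $(n/M_n,S_n)\Rightarrow(T,S)$, then the law of $(T,S)$ on $\mathcal E$ is $\rho_\Lambda$ for a unique $\Lambda$.*

*Proof.* Place the value $X_i$ at the point $i-V$, where $V$ is uniform on $(0,1)$ and independent of the sequence. For real $r>1$, let $M(r)$ be the maximum in the window $(0,r)$, and let $rS(r)$ be its first position. Let $\nu_r$ be the law of $(r/M(r),S(r))$, restricted to $\mathcal E$.

The window contains the indices $1,\dots,N$, where $|N-r|\le1$ and $N$ depends only on $V$. So either convergence hypothesis carries over to real $r\to\infty$.

Choose a sequence $R\to\infty$ along which
$$\frac1{\log R}\int_R^{R^2}\nu_r\,\frac{dr}r$$
converges vaguely to a subprobability measure $\rho$ on $\mathcal E$. Its first marginal is the law of $T$ on $(0,\infty)$. Under the joint hypothesis, $\rho$ is the law of $(T,S)$ on $\mathcal E$. It therefore suffices to show that $\rho=\rho_\Lambda$.

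**Step 1: counting windows.** With $\inf\emptyset=\infty$, put
$$A=\inf\{k\ge1:X_{-k}\ge X_0\},\qquad B=\inf\{k\ge1:X_k>X_0\}.$$
Define $A_i,B_i$ in the same way at site $i$. A site $i$ at position $x\in(0,r)$ is the first maximizer exactly when $x\le A_i$ and $r-x\le B_i$.

Let $f\in C_c(\mathcal E)$. Summing over $i$, using stationarity and integrating over $V$ gives
$$
\begin{aligned}
&E\big[f(r/M(r),S(r));\ R\le M(r)\le R^2\big]\\
&\quad=E\Big[\mathbf 1_{\{R\le X_0\le R^2\}}\;r\int_0^1f(r/X_0,s)\,\mathbf 1_{\{rs<A,\ r(1-s)<B\}}\,ds\Big].
\end{aligned}\tag{4}
$$
Suppose that $f$ is supported in $[1/c,c]\times[0,1]$ and that $R>c$. The left side equals $\nu_r(f)$ for $cR\le r\le R^2/c$. It vanishes for $r\notin[R/c,cR^2]$, and is always bounded by $\|f\|_\infty$. The right side vanishes for $r\le1$.

Define a finite measure on $(0,\infty]^2$ by
$$\Lambda_R=\frac1{\log R}\,E\big[X_0\,\delta_{(A/X_0,\,B/X_0)};\ R\le X_0\le R^2\big].$$
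Integrate (4) against $dr/(r\log R)$ and substitute $r=tX_0$ on the right. This shows that $\rho_{\Lambda_R}\to\rho$ vaguely, where $\rho_{\Lambda_R}$ is defined by (2).

**Step 2: the interior.** The coordinates $(x,y)=(st,(1-s)t)$ identify $\mathcal E$ with $[0,\infty)^2\setminus\{0\}$, and $dx\,dy=t\,dt\,ds$. In these coordinates,
$$\bar\Lambda_R(x,y)\,dx\,dy\to\mu:=(x+y)\rho\quad\text{vaguely}. \tag{5}$$
For $x,y>0$, monotonicity bounds $\bar\Lambda_R(x,y)$ by its average over $[x/2,x]\times[y/2,y]$. By (5), this is bounded in $R$.

Along a further subsequence, therefore, $\Lambda_R\to\Lambda$ vaguely on $(0,\infty]^2$. Then $\bar\Lambda_R\to\bar\Lambda$ almost everywhere and locally boundedly on the open quadrant. So $\rho$ has density $\bar\Lambda(x,y)/(x+y)$ there.

It follows that $\int h\,d\Lambda\le1$. The double integral defining $h(a,b)$ is infinite if $a$ or $b$ is infinite. Hence $\Lambda$ is carried by $(0,\infty)^2$.

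**Step 3: the axes carry no mass.** Let $\mu_0$ be the restriction of $\mu$ to the positive $x$-axis. Take $0\le\varphi\in C_c((0,\infty))$, extended by zero, and $c,\delta>0$. By (5) and monotonicity in $x$,
$$\int\varphi(x-c)(1-y/\delta)_+\,d\mu\le\int\varphi(x)(1-y/\delta)_+\,d\mu.$$
Letting $\delta\downarrow0$ gives $\mu_0(D+c)\le\mu_0(D)$ for Borel sets $D\subset(0,\infty)$.

The interval $(2^{j+1},2^{j+2}]$ is the union of two right translates of $(2^j,2^{j+1}]$. Thus $e_j=2^{-j}\mu_0((2^j,2^{j+1}])$ is nonincreasing in $j\in\mathbb Z$. But
$$\sum_{j\in\mathbb Z}e_j\le2\int x^{-1}\mu_0(dx)\le2.$$
So every $e_j$ vanishes. The same argument applies to the other axis, and $\rho=\rho_\Lambda$.

Finally, $\rho$ determines $\bar\Lambda$ almost everywhere, and hence everywhere on the open quadrant by right-continuity. So it determines $\Lambda$. ∎

## 4. Construction by interval splitting

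**Proposition 8.** *If $\int h\,d\Lambda=1$, there is a $1$-sss random sup-measure $\mathcal M$ with an a.s. unique maximizer $S$ on $[0,1]$ such that $(1/\mathcal M([0,1]),S)$ has law $\rho_\Lambda$.*

*Proof.* Given $a,b>0$, put $p=a/(a+b)$ and $q=1-p$. Cut a bounded open interval $I$ into a left part of length $p|I|$ and a right part of length $q|I|$. Repeat in both open parts, indefinitely. This produces a binary tree of intervals $J$.

Give the cut point of $J$ the height $|J|/(a+b)$, and give all other points height zero. Only finitely many heights exceed any positive number, so this defines a sup-measure $m_I^{a,b}$.

Choose $(a,b)$ with law $h\,d\Lambda$. Independently, choose $I$ so that $\log|I|$ is uniform on $[0,R]$ and the origin is uniformly placed in $I$. Put $\mathcal M_R=m_I^{a,b}$. By compactness of $\mathrm{SM}$, along some sequence $R\to\infty$ we have
$$(a,b,\mathcal M_R)\Rightarrow(a,b,\mathcal M).$$

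**Invariance.** Translating $I$ by $y$ changes its law by at most $E(|y|/|I|)\le|y|/R$ in total variation. Dilating it by $c$ changes its law by at most $|\log c|/R$. Also,
$$m^{a,b}_{I+y}(\cdot+y)=m_I^{a,b},\qquad m_{cI}^{a,b}(c\,\cdot)=c\,m_I^{a,b}.$$
Translations and rescalings act continuously on $\mathrm{SM}$, so $\mathcal M$ is $1$-sss.

**The maximum and its location.** Let $T_R=1/\mathcal M_R([0,1])$, and let $s_R$ be the first maximizer of $\mathcal M_R$ on $[0,1]$. We claim that
$$(T_R,s_R)\Rightarrow\rho_\Lambda. \tag{6}$$
By dominated convergence, it suffices to fix $(a,b)$ and obtain the limit $\rho_{\delta_{(a,b)}}/h(a,b)$. By scaling the first coordinate, we may assume $(a,b)=(p,q)$.

The event $[0,1]\subset I$ has probability at least $1-1/R$. On this event, the maximizer is the cut point of the smallest tree interval containing $[0,1]$. A tree interval $J$ with cut point $s$ is that interval exactly when
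$$s\in[0,1],\qquad s<p|J|,\qquad 1-s<q|J|.$$
For $f\in C_c(\mathcal E)$, put
$$\phi(\ell)=\frac1\ell\int_0^1f(1/\ell,s)\,\mathbf 1_{\{s<p\ell,\ 1-s<q\ell\}}\,ds.$$
This function is bounded and has compact support in $(0,\infty)$.

Let $(\Sigma_k)_{k\ge0}$ be a random walk from zero with step law
$$P(\xi\in\cdot)=p\,\delta_{\log(1/p)}+q\,\delta_{\log(1/q)},\qquad E\xi=h(p,q). \tag{7}$$
Since the origin is uniform in $I$,
$$E\big[f(T_R,s_R);\ [0,1]\subset I\ \big|\ |I|=e^r\big]=\sum_J\frac{|J|}{|I|}\phi(|J|)=\sum_{k\ge0}E\phi(e^{r-\Sigma_k}).$$
The second equality groups the intervals by generation. Average over $r\in[0,R]$ and use the elementary renewal theorem:
$$\int\phi(e^v)\,\frac1R\sum_{k\ge0}P(-v\le\Sigma_k\le R-v)\,dv\ \longrightarrow\ \frac1{h(p,q)}\int\phi(e^v)\,dv.$$
With $t=e^{-v}$, the limit becomes $\rho_{\delta_{(p,q)}}(f)/h(p,q)$. The limiting measure has mass one, so this vague convergence is weak convergence. This proves (6). By Lemma 6, it also shows that $0<\mathcal M([0,1])<\infty$ a.s.

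**Uniqueness of the maximizer.** Take two distinct tree intervals. The cut point of their last common ancestor lies weakly between their cut points, and that ancestor strictly contains at least one of them. Hence, for disjoint open intervals $G_1,G_2$ inside a compact interval $K$, the sup-measure $m=m_I^{a,b}$ satisfies
$$\min\big(m(G_1),m(G_2)\big)\le\max(p,q)\,m(K). \tag{8}$$
The left side is lower semicontinuous in $(a,b,m)$, and the right side is upper semicontinuous. So these inequalities define a closed set, and a.s. they all hold for $\mathcal M$.

Suppose that two points of $[0,1]$ attain the maximum $z\in(0,\infty)$. Apply (8) to small neighbourhoods of them, with $K=[-\varepsilon,1+\varepsilon]$. Letting $\varepsilon\downarrow0$ gives $z\le\max(p,q)z$, a contradiction.

Lemma 6 and (6) now identify the joint law. ∎

## 5. Proof of Theorem 2

Taking powers, we may assume $H=1$. We partition each orbit into nested blocks, and on rare blocks we restart with a new copy of $\mathcal M$. A long window will then see essentially a single copy.

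**Step 1: nested blocks.** There are sets $\Omega=E_0\supset E_1\supset\cdots$ such that, along almost every orbit, the visits to $E_k$ form a doubly infinite sequence with gaps in $[2^k,4\cdot2^k]$.

To see this, suppose that $E_{k-1}$ is given. By measure exhaustion, choose $E_k\subset E_{k-1}$ maximal modulo null sets among the sets whose visits are at least $2^k$ apart. By aperiodicity, every set of positive measure has a subset of positive measure with this separation. Maximality therefore forces every visit to $E_{k-1}$ to be at distance less than $2^k$ from a visit to $E_k$. The gaps of $E_k$ are then at most $2\cdot2^k+4\cdot2^{k-1}$, as required.

Note that $P(E_k)\le2^{-k}$. A *block of level $k$* is a real interval $[i,i')$ between consecutive visits to $E_k$. Blocks of different levels are regarded as distinct, even if they coincide as intervals.

**Step 2: marks.** Declare all blocks of level $0$ *active*, and proceed by induction on $k\ge1$.

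Partition $E_k$ according to the length of the level-$k$ block starting at $0$, together with the positions, levels and activity of all lower blocks inside it. This partition is finite. Each cell of positive measure is a nonatomic standard space. So we can choose a measurable map
$$(\eta_k,\mu_k):E_k\to\{0,1\}\times\mathrm{SM}$$
whose conditional law on every such cell is
$$\mathrm{Bernoulli}\big(1/(k+1)\big)\otimes\mathrm{Law}(\mathcal M). \tag{9}$$
A level-$k$ block $B$ starting at $i$ is active if $\eta_k(\sigma^i\omega)=1$. It carries the sup-measure $\mu_B=\mu_k(\sigma^i\omega)(\cdot-i)$.

Let $B_k$ be the level-$k$ block containing $0$. The space is partitioned into the sets $\sigma^lC$, where $C$ is a cell and $0\le l<$ its block length. On each of these sets, the activities of $B_0,\dots,B_{k-1}$ are fixed, and $B_k$ starts at $-l$.

Since $\mathcal M$ is stationary, the pair (activity of $B_k$, $\mu_{B_k}$) has law (9) on each of these sets. It is therefore independent of the lower activities. This has two consequences.

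* By Borel–Cantelli, a.s. every integer lies in infinitely many active blocks.
* If $K$ is the first level $k\ge k_0$ at which $B_k$ is active, for a fixed $k_0\ge1$, then $\mu_{B_K}\overset d=\mathcal M$.

**Step 3: the sequence.** Almost surely, each integer $i$ starts only finitely many blocks. Let $C(i)$ be the highest active block starting at $i$. Let $A(i)$ be the next higher active block containing $i$. Define
$$X_i=\min\big\{\mu_{A(i)}(C(i)),\ 2^{\operatorname{level}A(i)}\big\}.$$
These variables are finite and nonnegative, and $X_i=X_0\circ\sigma^i$.

**Step 4: convergence.** Fix $L>0$. Put
$$D_n=[-Ln,Ln],\qquad j=\lfloor\log_2n\rfloor,\qquad r=\lfloor\tfrac12\log_2j\rfloor,\qquad\delta_n=4\cdot2^{-r}.$$
Let $\Gamma_n$ be the event that $D_n$ contains no endpoint of a block of level $j+r$, and meets no active block of level $k$ with $|k-j|<r$. Counting possible left endpoints gives
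$$P(\Gamma_n^c)\le\frac{2Ln+1}{2^{j+r}}+\sum_{|k-j|<r}\frac{2Ln+1+4\cdot2^k}{2^k(k+1)}=O\Big(2^{-r}+\frac{2^r}j\Big)\to0.$$

Let $K$ be the first level $k\ge j+r$ at which $B_k$ is active, and put $A=B_K$. By Step 2 and self-similarity,
$$\mathcal N_n:=n^{-1}\mu_A(n\,\cdot)\overset d=\mathcal M.$$

Work on $\Gamma_n$. For $x\in D_n$, let $C_x$ be the highest active block of level at most $j-r$ containing $x$. Its length is at most $\delta_nn$, and the next higher active block containing $x$ is $A$. For an integer $i\in D_n$ there are two cases.

* If $C_i$ starts at $i$, then $C(i)=C_i$ and $A(i)=A$. So $X_i=\min\{\mu_A(C_i),2^K\}$.
* Otherwise $A(i)$ has level at most $j-r$. So $X_i\le\delta_nn$.

Let $I$ be an open interval with $I^{+\varepsilon}\subset[-L,L]$, and take $n$ so large that $\delta_n<\varepsilon$. If $i\in nI$, then $C_i\subset nI^{+\varepsilon}$. If $x\in nI^{-\varepsilon}$, then $C_x$ starts at an integer $i\in nI$, and $C_i=C_x$. Thus, on $\Gamma_n$,
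$$\min\{\mathcal N_n(I^{-\varepsilon}),2^{r-1}\}\le\frac1n\max_{i\in nI}X_i\le\max\{\mathcal N_n(I^{+\varepsilon}),\delta_n\}.$$
These bounds hold simultaneously for finitely many intervals. The law of $\mathcal N_n$ does not depend on $n$, and $\mathcal M(I^{\pm\varepsilon})\to\mathcal M(I)$ a.s. as $\varepsilon\downarrow0$. Letting $n\to\infty$ and then $\varepsilon\downarrow0$ gives convergence of the finite-dimensional distributions. ∎

## 6. Proof of Theorem 1

The implication (b)$\Rightarrow$(a) is trivial.

**(c)$\Rightarrow$(b).** Form a mixture of three $1$-sss measures:

* the zero sup-measure, with probability $P(T=\infty)$;
* the sup-measure equal to $\infty$ on all nonempty sets, with probability $P(T=0)$;
* the measure of Proposition 8 for $\Lambda/\int h\,d\Lambda$, with the remaining probability, if that is positive.

Theorem 2 and Lemma 6 give a sequence on the prescribed system with $M_n/n\Rightarrow1/T$. If $\int h\,d\Lambda=1$, they also give $(n/M_n,S_n)\Rightarrow\rho_\Lambda$.

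Put $\phi_n(z)=(\Phi(nz)-d_n)/c_n$ for $z\in[0,\infty]$. By (1) and monotonicity, $\Phi$ is of extended regular variation with auxiliary function $c_{\lfloor u\rfloor}$. By [dHF, Lemma 1.2.9]:

* if $\gamma>0$, then $\Phi(n)\to\infty$ and $\Phi(n)/c_n\to1/\gamma$;
* if $\gamma<0$, then $\Phi(\infty)<\infty$ and $(\Phi(\infty)-\Phi(n))/c_n\to-1/\gamma$.

So $\phi_n\to g_\gamma$ at an endpoint where $g_\gamma$ is finite. At an endpoint where $g_\gamma$ is infinite, convergence follows from monotonicity. By monotonicity again, $\phi_n(z_n)\to g_\gamma(z)$ whenever $z_n\to z$ in $[0,\infty]$.

The sequence $\Phi(X_i)$ therefore has the required limit. Its maximizers are those of $(X_i)$, which proves the last assertion of the theorem too.

**(a)$\Rightarrow$(c).** Let $\Psi$ and $\psi$ be the inverses of $\Phi$ and $g_\gamma$, extended by $0$ to the left of their ranges and by $\infty$ to the right. By (1), $\Psi(d_n+c_nx_n)/n\to\psi(x)$ whenever $x_n\to x\in\mathbb R$. Thus
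$$\Psi(M_n)/n\Rightarrow\psi(W)=:1/T.$$
Apply Proposition 7 to $\Psi(X_i)$. This gives the density of $T$. It also gives the assertion about joint laws, since $\Psi$ preserves the maximizers when $0<\Psi(M_n)<\infty$.

It remains to check that $W=g_\gamma(\psi(W))$. This is clear for $\gamma=0$. Otherwise it means that $\gamma Y\ge0$, where $Y=W+1/\gamma$.

From (1), $c_{2n}/c_n\to2^\gamma$ and $(d_{2n}-d_n)/c_n\to g_\gamma(2)$. Since $M_{2n}\ge M_n$, the variable $2^\gamma Y$ stochastically dominates $Y$. Hence so does $2^{k\gamma}Y$ for every $k\ge1$. Letting $k\to\infty$ gives $Y\ge0$ a.s. if $\gamma>0$, and $Y\le0$ a.s. if $\gamma<0$. ∎

## 7. Proof of Theorem 3

Choose a regularly varying increasing homeomorphism $\Phi$ of $[0,\infty)$ with $\Phi(n)\sim c_n$. Apply $\Phi^{-1}$ to the sequences and the power $1/H$ to $\mathcal M$. This reduces the problem to
$$H=1,\qquad c_n=n,\qquad u\bar F(u)\to\kappa.$$
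The tail is still regularly varying of negative index, and $\theta=\theta(\mathcal M)$ is unchanged.

Put $T=1/\mathcal M((0,1))>0$. By Theorem 2 and Proposition 7, $T$ has a density $f_\Lambda$ on $(0,\infty)$. So
$$\theta=\sup_{t>0}P(T<t)/t=f_\Lambda(0+)=|\Lambda|.$$

**Necessity.** The union bound $P(M_{\lfloor nt\rfloor}>n)\le nt\bar F(n)$ gives $P(T<t)\le\kappa t$. Hence $\theta\le\kappa$. This uses only the convergence of $M_n/n$.

**Sufficiency.** Let $X$ be the sequence given by Theorem 2. Call a sequence $X'$ on the same system *equivalent* to $X$ if $(M_n'-M_n)/n\to0$ in probability. By joint stationarity, equivalent sequences have the same limiting sup-measure. We modify $X$ in three steps, each of which preserves equivalence.

**Step 1: thinning.** Let $r(u)=o(u)$ be nondecreasing with positive integer values. Put $X_i'=X_i$ if
$$X_i>X_{i-k}\quad\text{and}\quad X_i\ge X_{i+k}\qquad\text{for all }1\le k\le r(X_i),$$
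and put $X_i'=0$ otherwise.

On the event $\{\varepsilon n<M_n\le Ln\}$, the first maximizer is retained unless one of the $2r(Ln)$ sites bordering $[1,n]$ has a value above $\varepsilon n$. The probability of this exception tends to zero, because $M_m/m$ is tight and $r(Ln)=o(n)$. Letting $L\to\infty$ shows that $X'$ is equivalent to $X$.

Exceedances of $u$ by $X'$ are more than $r(u)$ apart. Therefore
$$r(u)P(X_0'>u)\le P(M_{r(u)}>u). \tag{10}$$

If $\kappa=\infty$, take $r(u)=1+\lfloor(u/\bar F(u))^{1/2}\rfloor$. Then (10) gives $P(X_0'>u)=o(\bar F(u))$.

If $\kappa<\infty$, put
$$e(u)=\sup_{0<t\le1}\big|P(M_{\lceil ut\rceil}>u)-P(T<t)\big|.$$
Both functions of $t$ are monotone, and the second is continuous and vanishes at $0$. So $e(u)\to0$. Take $r(u)=1+\lfloor\sup_{0<v\le u}v\sqrt{e(v)}\rfloor$. For large $u$, (10) gives
$$uP(X_0'>u)\le\theta+\sqrt{e(u)}. \tag{11}$$

**Step 2: adding negligible values.** We first show that every law $G$ on $[0,\infty)$ is the marginal of a sequence $Y$ on the system with $n^{-1}\max_{1\le i\le n}Y_i\to0$ in probability.

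Choose strictly increasing positive integers $y_j$ with $\bar G(y_j)\le2^{-j}$, and put $n_j=y_{j+1}^2$. By Rokhlin's lemma, choose a tower $D_j'$ of height $n_j$ and measure $2^{-j}$. Put $D_j=\bigcup_{l\ge j}D_l'$. Then
$$P(D_j)\ge2^{-j},\qquad P\Big(\bigcup_{i=1}^{n_j}\sigma^{-i}D_j\Big)\le\sum_{l\ge j}2^{1-l}=2^{2-j}.$$
By nonatomicity, there is a uniform variable $V$ with $D_j=\{V<P(D_j)\}$ a.s. for all $j$. Put $Y_0=G^{-1}(1-V)$, so that $\{Y_0>y_j\}\subset D_j$. For $n_{j-1}<n\le n_j$,
$$P\Big(\max_{1\le i\le n}Y_i>\sqrt n\Big)\le2^{2-j},$$
which proves the claim.

Now $X_i''=\max(X_i',Y_i)$ is equivalent to $X$. If $\kappa=\infty$, take $G=F$. Then $P(X_0''>u)\sim\bar F(u)$.

If $\kappa<\infty$, take $G$ with $u\bar G(u)\to\kappa-\theta$. For fixed $t>0$ and $m=\lceil ut\rceil$,
$$mP(X_0'>u,\ Y_0\le u)\ge P(M_m'>u)-P\Big(\max_{1\le i\le m}Y_i>u\Big)\to P(T<t).$$
Divide by $t$, take the supremum over $t$, and combine with (11). This gives $uP(X_0'>u,\ Y_0\le u)\to\theta$. So again $P(X_0''>u)\sim\bar F(u)$.

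**Step 3: the exact marginal.** Let $Q$ be the quantile function of $X_0''$. By nonatomicity, $X_0''=Q(V')$ for a uniform variable $V'$ on the system. Put $X_0'''=F^{-1}(V')$, which has law $F$.

Tail equivalence and regular variation give $F^{-1}(v)/Q(v)\to1$ as $v\uparrow1$. Hence for every $\varepsilon>0$ there is a constant $C_\varepsilon$ with
$$|X_i'''-X_i''|\le\varepsilon X_i''+C_\varepsilon.$$
So $X'''$ is equivalent to $X$, which proves sufficiency.

For the last assertion of the theorem, necessity follows from Proposition 7 and the union bound. Sufficiency follows by applying what we have just proved to the mixture constructed in Section 6. ∎

## 8. Proofs of the corollaries

**Corollary 4.** By Theorem 1, $W\overset d=-\log T$ has density $\int w_{a,b}(e^{-x})\,d\Lambda$, where $\int h\,d\Lambda=1$. Concavity of the binary entropy gives
$$w_{a,b}\le\min(a,b)\le\frac{h(a,b)}{2\log2}.$$
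This proves the density bound and, by dominated convergence, continuity.

The variance of a mixture is at least the average of the variances. Scaling $(a,b)$ only translates $W$. So it suffices to treat $\Lambda=\delta_{(p,q)}/h(p,q)$ with $p+q=1$ and $p\le1/2$. With $\xi$ as in (7), for $z>0$,
$$Ee^{-zW}=\frac1{h(p,q)}\int_0^p\!\!\int_0^q(x+y)^{z-1}\,dy\,dx=\frac1{1+z}\cdot\frac{1-Ee^{-z\xi}}{z\,E\xi}.$$
Thus $W\overset d=\mathbf e+U\xi^*$, where $\mathbf e$ is standard exponential, $U$ is uniform on $(0,1)$, $\xi^*$ is the size-biased version of $\xi$, and the three are independent. Conditioning on $\xi^*$ gives
$$\operatorname{Var}W\ge1+\frac{E[(\xi^*)^2]}{12}\ge1+\frac{(E\xi^*)^2}{12}.$$
Finally,
$$h(p,q)\,(E\xi^*-\log2)=p\log\tfrac1p\,\log\tfrac1{2p}-q\log\tfrac1q\,\log(2q)\ge0.$$
Indeed, $\log\frac1{2p}\ge\log(2q)\ge0$ because $4pq\le1$. Also $p\log\frac1p\ge q\log\frac1q$, because the difference is concave on $[0,\frac12]$ and vanishes at both ends.

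For $p=q=\frac12$, both bounds of the corollary are equalities. This law occurs by Theorem 1. ∎

**Corollary 5.** For $t>0$ we have
$$w_{a,b}(t)=t-(t-a)_+-(t-b)_++(t-a-b)_+,$$
$$(k\log k)\,t f_k(t)=(k-1)t-k(t-1)_++(t-k)_+.$$
If $k$ is an integer, the second expression equals $\sum_{j=1}^{k-1}w_{1,j}(t)$. So $f_k$ has the form (3).

Conversely, suppose that $f_k=f_\Lambda$ almost everywhere. Then $|\Lambda|=f_k(0+)<\infty$. Differentiating $tf_k(t)$ twice gives an identity of finite signed measures on $(0,\infty)$:
$$\frac{\delta_k-k\delta_1}{k\log k}=\int(\delta_{a+b}-\delta_a-\delta_b)\,\Lambda(da,db).$$
Integrate the bounded subadditive function $t\mapsto\operatorname{dist}(t,\mathbb Z)$ against both sides. The right side is nonpositive, so $\operatorname{dist}(k,\mathbb Z)=0$. ∎

## References

* [AW] J. Aaronson, B. Weiss, Distributional limits of positive, ergodic stationary processes and infinite ergodic transformations, *Ann. Inst. H. Poincaré Probab. Stat.* 54 (2018).
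* [BD] R. Burton, M. Denker, On the central limit theorem for dynamical systems, *Trans. Amer. Math. Soc.* 302 (1987).
* [Be] S. Berman, Limiting distribution of the maximum term in sequences of dependent random variables, *Ann. Math. Statist.* 33 (1962).
* [BW] S. Bai, Y. Wang, Phase transition for extremes of a family of stationary multiple-stable processes, *Ann. Inst. H. Poincaré Probab. Stat.* 60 (2024).
* [CS] Z. Chen, G. Samorodnitsky, Extremal clustering under moderate long range dependence and moderately heavy tails, *Stochastic Process. Appl.* 145 (2022).
* [dHF] L. de Haan, A. Ferreira, *Extreme Value Theory: An Introduction*, Springer, 2006.
* [DW1] O. Durieu, Y. Wang, A family of random sup-measures with long-range dependence, *Electron. J. Probab.* 23 (2018).
* [DW2] O. Durieu, Y. Wang, Phase transition for extremes of a stochastic model with long-range dependence and multiplicative noise, *Stochastic Process. Appl.* 143 (2022).
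* [FFT] A. C. M. Freitas, J. M. Freitas, M. Todd, Hitting time statistics and extreme value theory, *Probab. Theory Related Fields* 147 (2010).
* [Ka] S. Kakutani, A problem of equidistribution on the unit interval $[0,1]$, Lecture Notes in Math. 541 (1976).
* [KL] M. Kupsa, Y. Lacroix, Asymptotics for hitting times, *Ann. Probab.* 33 (2005).
* [Le] M. R. Leadbetter, On extreme values in stationary sequences, *Z. Wahrsch. Verw. Gebiete* 28 (1974).
* [Lo] R. M. Loynes, Extreme values in uniformly mixing stationary stochastic processes, *Ann. Math. Statist.* 36 (1965).
* [LS] C. Lacaux, G. Samorodnitsky, Time-changed extremal process as a random sup measure, *Bernoulli* 22 (2016).
* [MY] Y. Mittal, D. Ylvisaker, Limit distributions for the maxima of stationary Gaussian processes, *Stochastic Process. Appl.* 3 (1975).
* [OTV] G. L. O'Brien, P. Torfs, W. Vervaat, Stationary self-similar extremal processes, *Probab. Theory Related Fields* 87 (1990).
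* [OV] G. L. O'Brien, W. Vervaat, Self-similar processes with stationary increments generated by point processes, *Ann. Probab.* 13 (1985).
* [Sh] Y. Shen, Location of the path supremum for self-similar processes with stationary increments, *Ann. Inst. H. Poincaré Probab. Stat.* 54 (2018).
* [SW] G. Samorodnitsky, Y. Wang, Extremal theory for long range dependent infinitely divisible processes, *Ann. Probab.* 47 (2019).
* [TW] J.-P. Thouvenot, B. Weiss, Limit laws for ergodic processes, *Stoch. Dyn.* 12 (2012).
* [V] W. Vervaat, Random upper semicontinuous functions and extremal processes, in *Probability and Lattices*, CWI Tract 110 (1997).
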